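\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pim}{Pim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The intersection of all Hassett divisors is not equidimensional]{Minimal supporting forms and the components of the intersection of all Hassett divisors}
\author{Claude}
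\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the intersection $\ZZ$ of all Hassett divisors, which has dimension sixteen by a theorem of Gal and Nuer, is not equidimensional. It has irreducible components of dimensions $13$, $14$, $15$ and $16$, and more than a million of them have dimension $13$. We also prove that the intersection of all Noether--Lefschetz loci of codimension two in the moduli space of cubic fourfolds has dimension exactly fourteen. The proofs use explicit positive-definite quadratic forms and require no machine computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\CC$ be the twenty-dimensional moduli space of smooth complex cubic fourfolds. By Voisin's Torelli theorem \cite{Voisin}, many of its subvarieties can be described through the positive-definite lattice $A(X)=H^4(X,\Z)\cap H^{2,2}(X)$ and its element $h_X^2$, the square of the hyperplane class. The basic examples are the Hassett divisors $\CC_d$, along which $h_X^2$ lies in a primitive rank two sublattice of $A(X)$ of discriminant $d$. Hassett \cite{Hassett} showed that they are irreducible and are indexed by
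\[\HH=\{d\ge 8\mid d\equiv 0,2\pmod 6\}.\]

Yang and Yu \cite{YangYu} extended this theory to the loci $\CC_M$ defined by lattices $M$ of higher rank. They showed that
\[\ZZ=\bigcap_{d\in\HH}\CC_d\]
contains the Fermat cubic and that $13\le\dim\ZZ\le16$. Gal and Nuer \cite{GN1} then proved that $\dim\ZZ=16$, and in \cite{GN2} they found equations for the general member of one sixteen-dimensional component. In the introduction of \cite{GN1} they ask whether $\ZZ$ is equidimensional and how many irreducible components it has, and they report finding at least two.

Our first result answers the first question and gives a lower bound for the second.

\begin{theorem}[See Theorem \ref{thm:components}]\label{thm:intro1}
The variety $\ZZ$ has irreducible components of each of the dimensions $13$, $14$, $15$ and $16$. It has more than $10^6$ irreducible components of dimension $13$.
\end{theorem}

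Our second result extends the dimension theorem of Gal and Nuer from divisors to loci of codimension two. Let $\ZZ_2\subset\ZZ$ be the intersection of all the nonempty loci $\CC_M$ with $\rk M=3$. Equivalently, a cubic fourfold lies in $\ZZ_2$ if it lies on \emph{every} irreducible component of \emph{every} intersection of two distinct Hassett divisors.

\begin{theorem}[See Theorem \ref{thm:Z2}]\label{thm:intro2}
The variety $\ZZ_2$ is nonempty and has dimension $14$.
\end{theorem}

We use the translation into quadratic forms developed in \cite{YangYu,GN1}. Components of $\ZZ$ come from forms which primitively represent all of $\HH$ and are minimal with this property. We construct such forms so that a few small values force the whole rank, in the spirit of the escalation method of Conway--Schneeberger and Bhargava \cite{Bhargava}. For Theorem \ref{thm:intro2} we find a form in six variables with nonzero values in $\HH$ which primitively represents every binary form with nonzero values in $\HH$. The closest arithmetic result that we know is the theorem of Oh and Yoon \cite{OhYoon} that the least rank of a primitively $2$-universal form is six. In our setting the form must in addition have no short vectors. We remove these by gluing two forms modulo $2$, much as in the construction of the Barnes--Wall lattice from two copies of $E_8$.

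We do not obtain a complete description of $\ZZ$. It remains open whether $\ZZ$ has a component of dimension less than $13$, and the exact number of components is unknown.

\section{Hassett forms and supporting rank}
\subsection{Integral quadratic forms}
A \emph{form} is a free $\Z$-module $L$ of finite rank with a positive-definite quadratic form $Q\colon L\to\Z$. We put $B(v,w)=Q(v+w)-Q(v)-Q(w)$ and call $Q(v)$ the \emph{value} of $v$. A submodule is \emph{primitive} if the quotient by it is torsion-free. We say that $L$ \emph{primitively represents} a form $N$ if $N$ is isometric to a primitive submodule of $L$. The set of values of the primitive vectors of $L$ is denoted by $\Pim(L)$, and $[a,b,c]$ is the binary form $as^2+bst+ct^2$.

\subsection{Supporting forms}
It is convenient to halve all discriminants, so we work with
\[\tfrac12\HH=\{n\ge4\mid n\equiv0,1\pmod 3\}.\]

\begin{definition}
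A \textbf{Hassett form} is a form whose nonzero values all lie in $\frac12\HH$. We write $\HH_k$ for the set of Hassett forms of rank $k$.
\end{definition}

\begin{definition}
A Hassett form $L$ \textbf{supports} $\HH_k$ if it primitively represents every member of $\HH_k$. It supports $\HH_k$ \textbf{minimally} if, in addition, no proper primitive submodule of $L$ supports $\HH_k$. The \textbf{supporting rank} $r(\HH_k)$ is the least rank of a Hassett form supporting $\HH_k$.
\end{definition}

Thus $L$ supports $\HH_1$ if and only if $\Pim(L)=\frac12\HH$, and the arithmetic theorem of \cite{GN1} says that $r(\HH_1)=4$.

\section{Minimal supporting forms of ranks five, six and seven}
\subsection{The forms}
Let $e_1,\dots,e_6$ be the standard basis of $\Z^6$, with coordinates $(x,y,z,u,t,s)$, and consider
\begin{equation}\label{eq:Q}
Q=4x^2+3xy+3xz+6y^2+9z^2+12u^2+24t^2+6yt+ns^2+s(cx-3z+6u+bt).
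\end{equation}
We use the following specializations:
\begin{itemize}
\item $P$ is the rank four form given by $t=s=0$;
\item $L_5$ is the rank five form given by $t=0$ and $(n,c)=(24,6)$;
\item $L_6$ is the rank six form with $(n,c,b)=(30,9,0)$;
\item $K_b$ is the rank six form with $(n,c)=(30,6)$, where $b\in\{0,\pm3,\pm6,\pm9,\pm12\}$.
\end{itemize}
In every case $Q\equiv x^2\pmod 3$. Completing squares gives
\[Q=6\Big(y+\frac x4+\frac t2\Big)^2+9\Big(z+\frac{x-s}6\Big)^2+12\Big(u+\frac s4\Big)^2+R(x,t,s),\]
where
\begin{align}
R&=\frac{27}8x^2-\frac32xt+\frac{2c+1}2xs+\frac{45}2t^2+bts+(n-1)s^2\notag\\
&=\frac{27}8\Big(x+\frac{(4c+2)s-6t}{27}\Big)^2+S(t,s).\label{eq:R}
\end{align}
For $L_5$, $L_6$ and $K_b$ respectively, the form $S$ is
\begin{equation}\label{eq:S}
\frac{1073}{54}s^2,\qquad \frac{67}3t^2+\frac{19}9ts+\frac{1205}{54}s^2,\qquad \frac{67}3t^2+\Big(b+\frac{13}9\Big)ts+\frac{1397}{54}s^2.
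\end{equation}
Using $2|ts|\le t^2+s^2$, we find in all cases that
\begin{equation}\label{eq:15}
Q\ge R\ge S\ge15(t^2+s^2).
\end{equation}
A nonzero vector of $P$ has value at least $27/8$ if $x\ne0$, and at least $6$ if $x=0$. Hence all of these forms are Hassett forms.

\subsection{Short vectors}
\begin{lemma}\label{lem:P}
In each of $L_5$, $L_6$ and $K_b$, the only vectors of value $4$, $6$, $9$, $12$ are $\pm e_1$, $\pm e_2$, $\pm e_3$, $\pm e_4$ respectively. The form $P$ has no primitive vector of value $24$ and no vector of value $30$ or $39$.
\end{lemma}
\begin{proof}
By \eqref{eq:15} it suffices to consider vectors of $P$, where $Q\ge\frac{27}8x^2$. If $Q=4$, then up to sign $x=1$ and
\[Q=4+3y(2y+1)+3z(3z+1)+12u^2,\]
so $y=z=u=0$. If $3\mid Q$ and $Q\le39$, then up to sign $x=0$ or $x=3$. For $x=3$ we have
\[Q=33+3(y+1)(2y+1)+9z(z+1)+12u^2.\]
Since $(y+1)(2y+1)$ is a triangular number, this is at least $33$ and differs from $39$. For $x=0$ we have $Q=3(2y^2+3z^2+4u^2)$. The values $6,9,12,24$ are then taken only at $\pm e_2,\pm e_3,\pm e_4,\pm2e_2$. Each of the values $30$ and $39$ would require $y^2+2u^2=5$, which is impossible.
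\end{proof}

\begin{lemma}\label{lem:K}
In $K_b$, the primitive vectors of value $24$ are $\pm e_5$ and $\pm(e_5-e_2)$, the vectors of value $30$ are $\pm e_6$, and there is no vector of value $39$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:P} we need only consider vectors outside $P$ with $3\mid x$ and $Q\le39$. By \eqref{eq:15} they have $|t|,|s|\le1$. Then $|26s-6t|/27<3/2$, so by \eqref{eq:R} the minimum of $R(x,t,s)$ over $x\in3\Z$ is attained at $x=0$. If $ts\ne0$, this minimum is $\frac{103}2\pm b>39$. Up to sign, two cases remain.

\smallskip\noindent\textbf{Case 1: $(t,s)=(1,0)$.} Here $R=\frac{27}8x^2-\frac32x+\frac{45}2$ exceeds $39$ for $0\ne x\in3\Z$. So $x=0$ and
\[Q=24+6y(y+1)+9z^2+12u^2.\]
This is never $30$ or $39$, and it equals $24$ only at $e_5$ and $e_5-e_2$.

\smallskip\noindent\textbf{Case 2: $(t,s)=(0,1)$.} Here $R=\frac{27}8x^2+\frac{13}2x+29\ge\frac{319}8>39$ for $0\ne x\in3\Z$. So $x=0$ and
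\[Q=30+6y^2+3z(3z-1)+6u(2u+1).\]
This is even and at least $30$, and it equals $30$ only at $e_6$.
\end{proof}

\subsection{Primitive images}
\begin{proposition}\label{prop:image}
We have $\Pim(L_5)=\Pim(L_6)=\frac12\HH$ and $\Pim(K_b)=\frac12\HH\setminus\{39\}$.
\end{proposition}
\begin{proof}
Put $T=2y^2-y+3z^2-2z+4u^2+2u$. Substitution in \eqref{eq:Q} gives
\begin{align*}
Q(-1,y,z,u,0,1)&=n+4-c+3T,\\
Q(-3,1-y,1-z,u,0,1)&=n+30-3c+3T.
\end{align*}
These vectors are primitive, and $T$ takes every nonnegative integer value by Lemma \ref{lem:ternary}. So the primitive images of $L_5$, $L_6$, $K_b$ contain all integers congruent to $1$ modulo $3$ from $22$, $25$, $28$ on, respectively. They also contain all multiples of $3$ from $36$, $33$, $42$ on, respectively.

The vectors $e_1$, $e_1-e_2$, $e_1-e_3$, $e_1+e_2$ have values $4,7,10,13$, and adding $e_4$ to them gives $16,19,22,25$. The form $6y^2+9z^2+12u^2$ primitively represents $6,9,12,15,18,21,27,33,36$. The values $24$ and $30$ are taken at $e_6$ and $e_2+e_6$ in $L_5$, and at $e_5$ and $e_6$ in $L_6$ and $K_b$. Finally, $39\notin\Pim(K_b)$ by Lemma \ref{lem:K}.
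\end{proof}

\begin{theorem}\label{thm:56}
The forms $L_5$ and $L_6$ support $\HH_1$ minimally.
\end{theorem}
\begin{proof}
Both forms support $\HH_1$ by Proposition \ref{prop:image}. Let $L'$ be a primitive submodule of either one which also supports $\HH_1$. By Lemma \ref{lem:P} it contains $P$ and a vector $v\notin P$ of value $24$. This settles the case of $L_5$.

In $L_6$, the vector $v$ has $3\mid x$ and $t^2+s^2=1$. As $R(x,0,1)=\frac{27}8x^2+\frac{19}2x+29\ge29$ for $x\in3\Z$, we must have $s=0$. Thus $L'$ contains the rank five submodule $\{s=0\}$. This submodule is the same in $L_6$ as in $K_b$, so by Lemma \ref{lem:K} it has no vector of value $30$. Hence $L'=L_6$.
\end{proof}

\subsection{Adjoining the missing value}
\begin{theorem}\label{thm:7}
There are more than $10^6$ isometry classes of Hassett forms of rank seven which support $\HH_1$ minimally.
\end{theorem}
\begin{proof}
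Let $K_b^0\subset K_b$ be the index three submodule on which $3\mid x$. For $k\in K^0_b$ the functional $B(k,-)$ takes values in $3\Z$, so we may form the finite group
\[\Gamma_b=\Hom(K_b,3\Z)\big/\{B(k,-)\mid k\in K_b^0\}.\]
The completed squares give $\det B=2^6\cdot6\cdot9\cdot12\cdot\frac{27}8\cdot\det S$, and by \eqref{eq:S}
\[\det S=\frac{67}3\cdot\frac{1397}{54}-\frac14\Big(b+\frac{13}9\Big)^2>532.\]
Therefore $|\Gamma_b|=3\cdot3^{-6}\det B=576\det S>576\cdot532$.

In each class of $\Gamma_b$ choose a representative $\varphi=B(w,-)$, where $w\in K_b\otimes\Q$ is a shortest vector of $w+K_b^0$. Define $L_{b,\varphi}=K_b\oplus\Z e_7$ by
\[Q(k+je_7)=Q(k)+j\varphi(k)+39j^2=Q(k+jw)+\delta j^2,\qquad\delta=39-Q(w).\]
Rounding coordinates successively shows that $4Q(w)$ is at most the sum of the values of the Gram--Schmidt vectors of any basis of $K_b^0$. The basis $3e_1,e_2,\dots,e_6$ is not orthogonal, so
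\[4Q(w)<36+6+9+12+24+30=117,\qquad\text{and hence}\qquad\delta>39/4.\]
It follows that $L_{b,\varphi}$ is a Hassett form. Vectors with $|j|\ge2$ have value greater than $39$. Vectors with $j=\pm1$ have value greater than $9$. If such a value is divisible by $3$, then $k\in K_b^0$, and the value is at least $39$ by the choice of $w$. In particular,
\begin{equation}\label{eq:core}
\text{all vectors of $L_{b,\varphi}$ of value $4,6,9,12,24$ or $30$ lie in $K_b$.}
\end{equation}

Since $Q(e_7)=39$, Proposition \ref{prop:image} shows that $L_{b,\varphi}$ supports $\HH_1$. By \eqref{eq:core} and Lemmas \ref{lem:P} and \ref{lem:K}, a primitive submodule supporting $\HH_1$ contains $e_1,\dots,e_6$ and a vector outside $K_b$. So $L_{b,\varphi}$ supports $\HH_1$ minimally.

Now let $g\colon L_{b,\varphi}\to L_{b',\varphi'}$ be an isometry. By the same statements, $g(e_i)=\pm e_i$ for $i=1,2,3,4,6$, and $g(e_5)\in\{\pm e_5,\pm(e_5-e_2)\}$. After replacing $g$ by $-g$ we may assume that $g(e_1)=e_1$. The numbers $B(e_1,e_2)$, $B(e_1,e_3)$, $B(e_1,e_6)$ and $B(e_4,e_6)$ are nonzero, so $g$ also fixes $e_2,e_3,e_6,e_4$. The equations $B(e_1,e_5)=0$ and $B(e_2,e_5)=6$ then force $g(e_5)=e_5$, whence $b=b'$. Finally $g(e_7)=\pm e_7+k$, where $k\in K_b^0$ because $3\mid Q(e_7)$. Thus $\varphi=\pm\varphi'$ in $\Gamma_b$. The number of isometry classes obtained is therefore at least
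\[\frac12\sum_b|\Gamma_b|>\frac{9\cdot576\cdot532}2>10^6.\qedhere\]
\end{proof}

\begin{remark}
Any submodule of $L_{b,\varphi}$ which takes the values $4,6,9,12,30,39$ has rank at least six. So a form whose set of nonzero values is $\frac12\HH$ need not contain one of the least possible rank, four, with the same values. This answers another question from the introduction of \cite{GN1}.
\end{remark}

\section{The supporting rank of $\HH_2$}
In this section we show that $r(\HH_2)=6$. The lower bound is a standard local argument, of the kind used for primitively universal forms (compare \cite{OhYoon}). We write $H$ for the hyperbolic plane, with quadratic form $st$.

\begin{proposition}\label{prop:lower}
A Hassett form supporting $\HH_2$ has rank at least six.
\end{proposition}
\begin{proof}
Suppose that $L$ supports $\HH_2$ and $\rk L\le5$. Embed $L$ in a positive-definite rational quadratic space $V$ of dimension five, and let $d>0$ be its determinant. For each prime $p$ and all $j\ge0$, the form $L$ primitively represents $[6p^j,0,6p^j]$. By compactness, $L\otimes\Z_p$ contains two vectors which are independent modulo $p$ and span a totally isotropic plane. Hence $V$ is isometric to $\langle1,-1,1,-1,d\rangle$ over every $\Q_p$. The Hasse invariants of these two spaces differ at the real place, which contradicts Hilbert reciprocity.
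\end{proof}

For the upper bound, let $E$ be the ring of Eisenstein integers with the form $|\xi|^2$. Its isometry group maps onto $\mathrm{GL}(E/2E)$. Let $\Lambda$ be the form with basis $f_1,\dots,f_4$ and
\[q(y)=y_1^2+y_1y_2+y_2^2+y_3^2+y_2y_4+y_3y_4+2y_4^2.\]
Its bilinear form has determinant $17$.

The quadratic space $\Lambda/2\Lambda$ over $\mathbb F_2$ is the orthogonal sum of the planes $A=\langle f_1,f_2\rangle$ and $A'=\langle f_3,f_1+f_4\rangle$, and $q=1$ on all nonzero vectors of both planes. Consequently the \emph{singular planes}, those on which $q$ vanishes, are the graphs of the six linear isomorphisms $A\to A'$. Each nonzero vector with $q=0$ lies on exactly two of them. The reflections of $\Lambda$ in $f_1$ and $f_2$ generate a group which acts as $\mathrm{GL}(A)$ on $A$ and trivially on $A'$. This group permutes the singular planes transitively.

Fix a singular plane $I$ and a surjection $\chi\colon\Lambda\to E/2E$ whose kernel is the preimage of $I$. We define a form of rank six by
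\[W=\{(\xi,y)\in E\oplus\Lambda\mid\xi\bmod 2E=\chi(y)\},\qquad Q(\xi,y)=|\xi|^2+3q(y).\]

\begin{theorem}\label{thm:W}
The form $W$ is a Hassett form which supports $\HH_2$. Hence $r(\HH_2)=6$.
\end{theorem}
\begin{proof}
All values of $Q$ are congruent to $0$ or $1$ modulo $3$. The vectors of value $1$ or $3$ in $E\oplus\Lambda$ are the $(\xi,0)$ with $|\xi|^2\in\{1,3\}$ and the $(0,y)$ with $q(y)=1$. None of them lies in $W$, since $\xi\notin2E$ in the first case and $\chi(y)\ne0$ in the second. So $W$ is a Hassett form.

Let $N$ be a binary Hassett form. By Proposition \ref{prop:split} and Lemma \ref{lem:17} there are linear maps $\xi\colon N\to E$ and $y\colon N\to\Lambda$ such that the form of $N$ is $|\xi|^2+3q(y)$, the binary form $|\xi|^2$ has odd middle coefficient, and $y$ is a primitive embedding. Both maps are therefore injective modulo $2$.

We claim that some singular plane meets the plane $\Pi=y(N/2N)$ trivially. If $\Pi$ is not singular, it contains at most two nonzero vectors with $q=0$, so it meets at most four singular planes nontrivially. If $\Pi$ is the graph of $g\colon A\to A'$, take the graph of $g\rho$, where $\rho\in\mathrm{GL}(A)$ has order three. This proves the claim.

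After composing $y$ with an isometry of $\Lambda$ we may thus assume that $\Pi\cap I=0$. Then $\chi\circ y$ and $\xi$ both induce isomorphisms $N/2N\to E/2E$. After composing $\xi$ with an isometry of $E$, these isomorphisms agree. Now $(\xi,y)$ embeds $N$ in $W$, and the embedding is primitive because $y$ is. The last assertion follows from Proposition \ref{prop:lower}.
\end{proof}

\section{Hassett forms and moduli of cubic fourfolds}
\subsection{Definitions}
We recall the correspondence of \cite[Section 3]{GN1} in our normalization. Let $M$ be a positive-definite lattice with a \emph{distinguished element} $\oo$, meaning that $(\oo.\oo)=3$ and $\oo^\perp$ is even. Then $L=M/\Z\oo$ carries the integral quadratic form
\[Q(v+\Z\oo)=\tfrac12\big(3(v.v)-(\oo.v)^2\big).\]
Modulo $3$, the form $Q$ is the square of the linear form $\ell=(\oo.-)$, so $Q$ determines $\ell$ up to sign. The map $v\mapsto(v+\Z\oo,(\oo.v))$ identifies $M$ with
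\[\{(v,m)\in L\oplus\Z\mid m\equiv\ell(v)\pmod 3\},\]
where $(v,m)$ has norm $(2Q(v)+m^2)/3$ and $\oo=(0,3)$. In particular $M$ has a vector of norm $2$ if and only if $Q$ takes the value $1$ or $3$.

Conversely, a Hassett form omits the residue $2$ modulo $3$, so it is the square of a linear form modulo $3$, and the displayed formula defines a pair $(M,\oo)$. Thus Hassett forms correspond to pairs $(M,\oo)$ with no vectors of norm $2$. Primitive embeddings of forms correspond to primitive embeddings of pairs.

For a cubic fourfold $X$, the pair $(A(X),h_X^2)$ is of this kind \cite{Voisin,Hassett}, and we write $L(X)$ for its Hassett form. For a Hassett form $L$ put
\[\CC_L=\{[X]\in\CC\mid L(X)\text{ primitively represents }L\}.\]
By \cite[Lemma 4.8]{YangYu} this is the locus $\CC_M$ of Yang and Yu for the corresponding lattice $M$. The period map is an algebraic open immersion \cite{Voisin,Hassett}, so $\CC_L$ is a countable (possibly empty) union of closed subvarieties of dimension $20-\rk L$. In small rank more is known.

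\begin{theorem}[{\cite[Theorem 1.1]{YangYu}}]\label{thm:YY}
If $L$ is a Hassett form with $1\le\rk L\le9$, then $\CC_L$ is a nonempty irreducible closed subvariety of $\CC$ of dimension $20-\rk L$.
\end{theorem}

For such $L$, a very general $[X]\in\CC_L$ has $L(X)\cong L$. Indeed, the cubics with $\rk L(X)>\rk L$ lie in countably many subvarieties of smaller dimension. In particular $\CC_L$ determines $L$ up to isometry.

\subsection{Intersections of the loci $\CC_L$}
For $k=1,2$ let $\ZZ_k=\bigcap_{N\in\HH_k}\CC_N$. This is a closed subset of $\CC$, and $[X]\in\ZZ_k$ if and only if $L(X)$ supports $\HH_k$. We have $\ZZ_1=\ZZ$. Also $\ZZ_2\subset\ZZ_1$, since $[n,0,6]\in\HH_2$ for each $n\in\frac12\HH$.

Two primitive vectors with different values are linearly independent. Hence for $d\ne d'$ the intersection $\CC_d\cap\CC_{d'}$ is the union of the $\CC_N$ over those $N\in\HH_2$ with $d/2,d'/2\in\Pim(N)$, and these $\CC_N$ are its irreducible components. Every $N\in\HH_2$ occurs for some $d\neq d'$. This gives the second description of $\ZZ_2$ in the introduction.

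The following is a variant of \cite[Sections 5 and 6]{GN1}.

\begin{proposition}\label{prop:dictionary}
Let $k\in\{1,2\}$.
\begin{enumerate}
\item Every irreducible component of $\ZZ_k$ is contained in $\CC_{L'}$ for some Hassett form $L'$ supporting $\HH_k$.
\item If $L$ supports $\HH_k$ minimally and $\rk L\le9$, then $\CC_L$ is an irreducible component of $\ZZ_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $\ZZ_k$ is the union of the countably many $\CC_{L'}$ with $L'$ supporting $\HH_k$. An irreducible complex variety is not a countable union of proper closed subsets, and (1) follows.

For (2), let $Y$ be an irreducible component of $\ZZ_k$ containing $\CC_L$, and choose $L'$ as in (1) with $Y\subset\CC_{L'}$. A very general $[X]\in\CC_L$ has $L(X)\cong L$ and lies in $\CC_{L'}$, so $L$ primitively represents $L'$. By minimality $L'\cong L$, and so $Y=\CC_L$.
\end{proof}

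\section{The components of $\ZZ$ and the dimension of $\ZZ_2$}
\begin{theorem}\label{thm:components}
The variety $\ZZ$ has irreducible components of dimensions $13$, $14$, $15$ and $16$, and more than $10^6$ of dimension $13$.
\end{theorem}
\begin{proof}
A component of dimension $16$ exists by \cite{GN1,GN2}. By Theorem \ref{thm:YY} and Proposition \ref{prop:dictionary}(2), the forms of Theorems \ref{thm:56} and \ref{thm:7} give components of dimensions $15$, $14$ and $13$. Non-isometric forms give different components.
\end{proof}

\begin{theorem}\label{thm:Z2}
We have $\dim\ZZ_2=14$.
\end{theorem}
\begin{proof}
Propositions \ref{prop:lower} and \ref{prop:dictionary}(1) give $\dim\ZZ_2\le14$. By Theorems \ref{thm:W} and \ref{thm:YY}, $\ZZ_2$ contains the fourteen-dimensional variety $\CC_W$.
\end{proof}

\section{Appendix: Three arithmetic results}
The polynomial in the first lemma is the sum $p_3+2p_3+p_8$ of generalized polygonal numbers, which appears in Sun's work \cite{Sun}. We include a short proof.

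\begin{lemma}\label{lem:ternary}
The polynomial $T=2y^2-y+3z^2-2z+4u^2+2u$ takes every integer value $m\ge0$ on $\Z^3$.
\end{lemma}
\begin{proof}
We have $24T+17=3(4y-1)^2+8(3z-1)^2+6(4u+1)^2$. By Legendre's three-square theorem, $24m+17=a^2+b^2+c^2$. Exactly one of $a,b,c$ is divisible by $3$, so after changing signs we have $3\mid a+b+c$. Exactly one of them is odd, say $c$. The integers
\[a_1=\frac{a+b+c}3,\qquad b_1=\frac{a-b}2,\qquad c_1=\frac{a+b-2c}6\]
satisfy $24m+17=3a_1^2+2b_1^2+6c_1^2$, and $a_1$ is odd. Reduction modulo $8$ shows that $b_1$ is even and $c_1$ is odd. Reduction modulo $3$ shows that $3\nmid b_1$. So $a_1=\pm(4y-1)$, $b_1=\pm2(3z-1)$ and $c_1=\pm(4u+1)$ for some integers $y,z,u$.
\end{proof}

Call a binary integral quadratic form \textbf{good} if it is positive-definite, no odd prime divides all of its coefficients, and one of its values is a quadratic nonresidue modulo $17$. The last condition is automatic if the discriminant is prime to $17$. The nonzero squares modulo $17$ are
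\begin{equation}\label{eq:squares}
1,\ 2,\ 4,\ 8,\ 9,\ 13,\ 15,\ 16.
\end{equation}

\begin{lemma}\label{lem:17}
The form $\Lambda$ primitively represents every good binary form $G=[a,b,c]$.
\end{lemma}
\begin{proof}
We first work over $\Z_p$. The bilinear form of $\Lambda\otimes\Z_2$ is even and unimodular with determinant $17\equiv1\pmod 8$, so $\Lambda\otimes\Z_2\cong H\perp H$. In the form $s_1t_1+s_2t_2$, the vectors $(s_1,t_1,s_2,t_2)=(1,a,0,0)$ and $(0,b,1,c)$ span a primitive copy of $G$.

For odd $p$ we may write $G\otimes\Z_p\cong\langle\epsilon,\mu\rangle$, where $\epsilon$ is a unit, and is a nonresidue if $p=17$. Since $H$ primitively represents $\mu$, it suffices to show that $\langle\epsilon\rangle\perp H$ is an orthogonal summand of $\Lambda\otimes\Z_p$. For $p\ne17$ this holds because $\Lambda\otimes\Z_p$ is unimodular of rank four. For $p=17$, the vectors $f_1,f_2,f_3$ span $\langle1,3,1\rangle\cong\langle-3\rangle\perp H$, and $-3$ is a nonresidue.

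By the Hasse--Minkowski theorem, $G$ embeds in $\Lambda\otimes\Q$. For all but finitely many $p$ its image spans a primitive submodule of $\Lambda\otimes\Z_p$. At each remaining prime, Witt's theorem provides an isometric copy of $\Lambda\otimes\Z_p$ in $\Lambda\otimes\Q_p$ with this property. These local lattices define a form in the genus of $\Lambda$ which primitively represents $G$. There is only one class of positive-definite integral quaternary forms of discriminant $17$ \cite{Nipp}, so this form is isometric to $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:split}
Every binary Hassett form can be written as $F+3G$, where $G$ is good and $F=[\alpha,\beta,\gamma]=|s\xi+t\eta|^2$ for some $\xi,\eta\in E$, with $\beta$ odd.
\end{proposition}
\begin{proof}
Write the form as $[a,b,c]$ with $|b|\le a\le c$. It is the square of a linear form modulo $3$, so $b^2\equiv ac\pmod3$. We are free to change the sign of $b$.

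\medskip\noindent\textbf{Case 1: $a\ge316$.}
Let $m$ be the least integer prime to $210$ which exceeds $\frac23\sqrt a$, and note that $\frac23\sqrt a>11$. From $11$ on, the integers prime to $210$ are $11,13,17,19,23,29,31,\dots$, with gaps at most $10$, so consecutive ones have ratio at most $\frac43$. Hence $\frac a3<\frac34m^2\le\frac{16}{27}a$. Put
\[\xi=\frac{r+m\sqrt{-3}}2,\qquad r\in\begin{cases}\{1,5,7\}&\text{if }a\equiv1\pmod3,\\ \{3,15,21\}&\text{if }a\equiv0\pmod 3.\end{cases}\]
Then $\alpha=|\xi|^2=(r^2+3m^2)/4$ is congruent to $a$ modulo $3$. Since $\frac{441}4<\frac{11}{27}a$, we have $\frac a3<\alpha<a$. The three possible values of $a'=(a-\alpha)/3$ form an arithmetic progression with difference $2$ or $18$. The list \eqref{eq:squares} contains no such progression modulo $17$. So we can choose $r$ for which $a'$ is zero or a nonresidue modulo $17$. In particular $a'\ge3$.

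Choose $b'\in\{\pm1,\pm2\}$ so that $\beta=b-3b'$ is odd and $|\beta|\le a$. The image of the map $E\to\Z$, $\eta\mapsto\Tr(\xi\bar\eta)$, is generated by $r$ and $(r+3m)/2$. It is therefore $\Z$ if $3\nmid a$ and $3\Z$ if $3\mid a$. In either case there is an $\eta\in E$ with $\Tr(\xi\bar\eta)=\beta$.

We next arrange that $\gamma=|\eta|^2$ is congruent to $c$ modulo $3$. If $3\nmid a$, this follows from $\beta^2\equiv\alpha\gamma$ and $b^2\equiv ac\pmod 3$. If $3\mid a$, then $\xi/\sqrt{-3}\in E$ is orthogonal to $\xi$ and has norm prime to $3$, and we add a suitable multiple of it to $\eta$.

Adding multiples of $\sqrt{-3}\,\xi$ to $\eta$ changes neither $\beta$ nor the class of $\gamma$ modulo $3$. This vector is orthogonal to $\xi$ and has norm $3\alpha$, so we may assume that
\[\gamma\le\frac{\beta^2}{4\alpha}+\frac{3\alpha}4\le a+\frac{(a-\alpha)(a-3\alpha)}{4\alpha}<a\le c.\]
Thus $c'=(c-\gamma)/3\ge1$, and $G=[a',b',c']$ is positive-definite. No odd prime divides $b'$. Modulo $17$, either $a'$ is a nonresidue, or $a'\equiv0$ and $G$ is nondegenerate. So $G$ is good.

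\medskip\noindent\textbf{Case 2: $a\le315$.}
Normalize $b$ so that $b\equiv-1\pmod 3$ if $3\nmid ac$, and $b\ge0$ otherwise. Consider the following table.
\[\begin{array}{c|c|c|c|c|c}
(a,c)\bmod3&\alpha&\beta_0,\beta_1,\beta_2&\gamma_0,\gamma_1,\gamma_2&\kappa&v\\\hline
(1,1)&1&-1,\ 5,\ -7&1,\ 7,\ 13&2&1,\ 3\\
(1,0)&1&3,\ -3,\ 9&3,\ 3,\ 21&2&1,\ 3\\
(0,1)&3&3,\ -3,\ 9&1,\ 1,\ 7&2&1,\ 5\\
(0,0)&3&3,\ -3,\ 9&3,\ 3,\ 9&6&3,\ 9
\end{array}\]
In the first two rows take $\xi=1$ and $\eta=\frac12(\beta_i+v\sqrt{-3})$. In the last two take $\xi=\sqrt{-3}$ and $\eta=\frac12(v+\frac{\beta_i}3\sqrt{-3})$. The two listed values of $v$ give $F=[\alpha,\beta_i,\gamma_i]$ and $F=[\alpha,\beta_i,\gamma_i+3\kappa]$. Denote the corresponding integral forms $G$ by
\[G_i=[a',b_i,c_i]\qquad\text{and}\qquad G_i^*=[a',b_i,c_i-\kappa],\]
and put $D_i=4a'c_i-b_i^2$. From the table and $|b|\le a\le c$ we obtain
\[1\le a'\le104,\qquad|b_0|\le a'\le c_0,\qquad\{b_1,b_2\}=\{b_0-2,b_0+2\},\qquad c_i-\kappa\ge a'-8.\]
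Moreover $c_1=c_0-2$ in the first row, and $c_1=c_0$ in the other rows.

At most two odd primes divide $a'$, and each divides at most one of $b_0,b_1,b_2$. Let $i$ be the least index for which $\gcd(a',b_i)$ is a power of $2$. Then $i$ is at most the number of odd primes dividing $a'$. If some value of $G_i$ is a nonresidue modulo $17$, put $G=G_i$. Otherwise put $G=G_i^*$. In the latter case $17\mid D_i$, so $17\nmid a'$ by the choice of $i$, and $D_i-4a'\kappa$ is prime to $17$. Hence $G$ is good as soon as it is positive-definite. We check this according to the value of $a'$, changing the choice of $G$ in one instance.

\begin{itemize}
\item If $a'\ge13$, it follows from $4a'(a'-8)>(a'+2)^2$.

\item If $a'\in\{5,6,7,10,11,12\}$, then $a'$ is a nonresidue, so $G=G_i$ with $i\le1$. Here $D_i\ge4a'(a'-2)-(a'+2)^2>0$.

\item If $a'\in\{1,2,4,8\}$, then $i=0$ and $D_0\ge3a'^2>0$. When $G=G_0^*$ it suffices to show that $D_0>24a'$. In that case $D_0$ is a multiple of $17$ congruent to $0$ or $3$ modulo $4$, so it is $51$, $68$, or at least $119$. This settles $a'\le2$. For $a'=4$, the number $-D_0$ is a square modulo $16$, which excludes $51$ and $68$. For $a'=8$ we have $D_0\ge192$, and equality is impossible since $17\nmid192$.

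\item If $a'=9$, then $i\le1$. In the first row the last coefficient of $G$ is at least $5$, and $4\cdot9\cdot5>11^2$. In the other rows $D_i\ge4\cdot9\cdot9-11^2=203$. If moreover $G=G_i^*$, then $D_i$ is divisible by $17$ and not by $3$, so $D_i\ge221>4a'\kappa$.

\item If $a'=3$, a nonresidue, then $G=G_i$ with $i\le1$. Outside the first row, $D_i\ge36-25>0$. In the first row we take instead one of $G_0$, $G_0^*$ whose last coefficient is prime to $3$. That coefficient is at least $1$ and $|b_0|\le3$, so this form is good.\qedhere
\end{itemize}
\end{proof}

\end{document}
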